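# Global regularity and the shock probability of the reset particle system for the Burgers equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Novikov proved that the $N$-copy stochastic Lagrangian system for the Burgers equation, reset every $\delta$ units of time, avoids shocks on a given finite time interval with high probability when $\delta$ is small. We prove that the probability of *ever* forming a shock is at most $C(1+\delta)e^{-cN/\delta}$, for all $N\ge2$ and all $\delta>0$, and for much rougher data. For fixed $N$, the order $1/\delta$ of the exponent is optimal. Resetting therefore works up to $\delta\approx N/\log N$, and we show that it fails for $\delta\gg N$. Without resetting, the shock time is of order $N$ up to a logarithm.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$, let $W^1,\dots,W^N$ be independent standard Brownian motions with $N\ge2$, and let $\delta\in(0,\infty]$. Given $u_0\in C^1(\mathbb T)$, solve on each *step* $k\delta\le t\le(k+1)\delta$ the system

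$$
\begin{aligned}
X^i_t(a)&=a+\int_{k\delta}^t u_s(X^i_s(a))\,ds+W^i_t-W^i_{k\delta},\\
u^i_t&=u_{k\delta}\circ(X^i_t)^{-1},\qquad u_t=\frac1N\sum_{i=1}^N u^i_t .
\end{aligned}\tag{1}
$$

At a reset time $k\delta$ the velocity $u$ is continuous, and each copy $u^i$ is replaced by $u$. The case $\delta=\infty$ means no resetting. Let $\tau=\tau_{N,\delta}$ be the *shock time*, that is, the maximal time of existence in $C^1$.

System (1) is a Monte Carlo version of the Constantin–Iyer representation [2] of the equation $\partial_tu+u\partial_xu=\frac12\partial_x^2u$. Other viscosities reduce to this one by scaling.

### Previous results

Iyer and Mattingly [4] introduced the analogous system for the Navier–Stokes equations. For (1), the best result I know of is the following.

> **Theorem** (Iyer–Novikov [5, Theorem 2.3]). Let $u_0\in H^s(\mathbb T)$ with $s>13/2$, and let $T<\infty$ and $\varepsilon>0$. There is $\delta_0=\delta_0(T,\varepsilon,s,\|u_0\|_{H^s})>0$ such that, for $N\ge2$ and $\delta<\delta_0$, a $C^6$ solution exists beyond time $T$ with probability greater than $1-\varepsilon$.

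Their argument bounds the failure probability by $C_T\delta^{1/2}$, and they leave large resetting times as an open question. Without resetting, they prove that decreasing data on the line shock by time $N/\|u_0'\|_\infty$. For periodic data they report numerical evidence that shocks occur, at a time independent of $N$ [5, Section 3].

Novikov and Shikh Khalil [8] later proved energy decay for the two-dimensional Navier–Stokes system under a different resetting rule. Shocks do not arise in that setting.

### New results

A *modulus* is a continuous, nondecreasing, subadditive function $\omega$ with $\omega(0)=0$. It is *Dini* if $\int_0^1\omega(r)\,dr/r<\infty$. Put
$$\bar W=\frac1N\sum_iW^i,\qquad \bar u_t=u_t(\cdot+\bar W_t),\qquad \kappa=1-\frac1N .$$
Let $v^N$ solve $\partial_tv+v\partial_xv=\frac\kappa2\partial_x^2v$ with datum $u_0$.

**Theorem 1.** Let $u_0\in C^1(\mathbb T)$, and let $\omega$ be a modulus of continuity of $u_0'$. Let $\varepsilon,\Delta\in(0,\infty)$ and $T\in(0,\infty]$. If $T=\infty$, assume that $\omega$ is Dini. There are $c,C>0$, depending only on $\omega,\varepsilon,\Delta,T$, such that for all $N\ge2$ and $0<\delta\le\Delta$,
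$$P\Big(\tau\ge T\ \text{ and }\ \sup_{t<T}\|\bar u_t-v^N_t\|_{C^1}\le\varepsilon\Big)\ge1-Ce^{-cN/\delta}.$$

The case $T=\infty$ covers all data in $C^{1,\alpha}$ with $\alpha>0$, and hence all data in $H^s$ with $s>3/2$. For small $\delta$, higher regularity persists under a $C^1$ bound [5, Lemma 2.7], so Theorem 1 contains the Iyer–Novikov theorem.

**Theorem 2.** Let $u_0\in H^2(\mathbb T)$. There are $c,C>0$, depending only on $\|u_0\|_{H^2}$, such that for all $N\ge2$ and all $0<\delta<\infty$,
$$P(\tau_{N,\delta}<\infty)\le C(1+\delta)\,e^{-cN/\delta}.$$

**Theorem 3.** Let $u_0$ be nonconstant.

(a) If $u_0\in C^1(\mathbb T)$, then $\lim_{R\to\infty}\sup_N P(\tau_{N,\infty}>RN)=0$.

(b) If $u_0\in C^2(\mathbb T)$ and $N\ge2$, there is $C=C(N,u_0)$ such that $P(\tau_{N,\delta}<\infty)\ge e^{-C/\delta}$ for all sufficiently small $\delta$.

Since $\{\tau_{N,\delta}>\delta\}=\{\tau_{N,\infty}>\delta\}$, these theorems have the following consequences for nonconstant $u_0\in C^2(\mathbb T)$.

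* For fixed $N$, $-\log P(\tau_{N,\delta}<\infty)\asymp1/\delta$ as $\delta\to0$.
* As $N\to\infty$, the probability of global existence tends to $1$ if $\delta\le c'N/\log N$, where $c'=c'(u_0)>0$. It tends to $0$ if $\delta/N\to\infty$. For large $N$, this answers the question about large resetting times up to a logarithm.
* Without resetting, a shock forms almost surely. For any $R_N\to\infty$, the shock time lies in $[c'N/\log N,\,R_NN]$ with probability tending to $1$. In particular, it does not stay bounded as $N\to\infty$.

I do not close the logarithmic gap, match the dependence on $N$ in Theorem 3(b), or decide whether the Dini condition is necessary.

**Methods.** Section 3 treats the solution as a continuous function of the law of the driving path. This idea goes back to Tanaka [11]; see also [1]. With resetting, that law is the quenched law of a random walk in a random environment. Lemma 5 is a nonlinear version of the Itô–Tanaka trick for Jacobians used in [3]. The proof of Theorem 3(b) adapts the second-moment argument for blow-up in aggregation equations.

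## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm and put $\delta_1=\min(\delta,1)$. A function $g$ of mean zero satisfies $\|g\|\le\|g\|_\infty\le\|g'\|$. A modulus satisfies $\omega(\lambda r)\le\lceil\lambda\rceil\omega(r)$.

If $g'$ has modulus $\omega$, then $\|g'\|_\infty\le\omega(1)$, and
$$\|g'\|_\infty\le\omega(r)+4r^{-3/2}\|g\|\qquad(0<r\le1).\tag{2}$$
Indeed, if $A=\|g'\|_\infty-\omega(r)>0$, then $|g'|\ge A$ on an interval of length $r$, so $\|g\|^2\ge A^2r^3/12$.

**Lemma 4.** For $u_0\in C^1$, system (1) has a unique maximal solution $u\in C([0,\tau);C^1)$. It is constructed pathwise and is adapted. Put $L(t)=\max_i\|\partial_xu^i_t\|_\infty$ and $\Gamma(t)=\int_0^tL$.

(a) We have $\|u^i_t\|_\infty\le\|u_0\|_\infty$, and $L(t)\le L(s)\exp\int_s^t\|\partial_xu_r\|_\infty dr$ for $s\le t$. If $\tau<\infty$, then $\|\partial_xu_t\|_\infty$ is unbounded on $[0,\tau)$. If $tL(0)\le\frac12$, then $\tau>t$ and $L\le2L(0)$ on $[0,t]$.

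(b) If $u_0'$ has modulus $\omega$, then $\partial_xu_t$ has modulus $2e^{3\Gamma(t)}\omega$.

(c) If $u_0\in H^2$, then the norms $\|u^i_t\|_{H^2}$ are locally bounded on $[0,\tau)$.

*Proof.* Start at time $s$ from copies $g^1,\dots,g^N$ whose derivatives are bounded by $L$ and have modulus $\omega$. Work on a time interval of length at most $1/(8L)$ inside one step. The continuous velocities $u$ for which $\partial_xu_t$ is bounded by $2L$ and has modulus $8\omega$ form a complete space in the uniform norm.

For such $u$, let $A^i_t$ be the inverse flows. Then
$$\partial_xA^i_t(x)=\exp\Big(-\int_s^t\partial_xu_r(Y_r)\,dr\Big),$$
where $Y$ is the backward trajectory from $(t,x)$. All flow derivatives lie in $[e^{-1/4},e^{1/4}]$. Hence the derivative of $\frac1N\sum_i g^i\circ A^i_t$ is bounded by $2L$ and has modulus $4\omega+2L\cdot16\omega/(8L)=8\omega$. The map $u\mapsto\frac1N\sum_i g^i\circ A^i$ is a contraction, with constant at most $e^{1/4}/8$. This gives local existence, uniqueness and adaptedness.

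If $\|\partial_x^2g^i\|\le K$, the map also preserves the closed condition $\|\partial_x^2u_t\|\le8K$. Indeed, both terms of $g''(A)(\partial_xA)^2+g'(A)\partial_x^2A$ have norm at most $2K$. This gives (c).

Along $X^i$, the function $u^i$ is constant and
$$\tfrac{d}{dt}\,\partial_xu^i=-\partial_xu\;\partial_xu^i.\tag{3}$$
Resetting does not increase $L$. The first assertions of (a) follow. They imply $L(t)\le L(0)e^{\Gamma(t)}$, hence $L(t)\le L(0)/(1-tL(0))$, which gives the last assertion.

For (b), fix $r$. Let $\Omega(t)$ be the supremum of $|\partial_xu^i_t(x)-\partial_xu^i_t(y)|$ over $i$ and $|x-y|\le re^{-\Gamma(t)}$. Two trajectories of $X^i$ that are $re^{-\Gamma(t)}$-close at time $t$ are $re^{-\Gamma(s)}$-close at each earlier time $s$ of the step. By (3), $\Omega(t)\le\Omega(k\delta)+\int_{k\delta}^t2L\Omega$. Resetting does not increase $\Omega$, so $\Omega(t)\le e^{2\Gamma(t)}\omega(r)$. This gives (b). ∎

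For a velocity $u$ and a continuous path $w$ with $w_0=0$, define
$$X^w_t(a)=a+\int_0^tu_s(X^w_s(a))\,ds+w_t,\qquad A^w_t=(X^w_t)^{-1}.$$
For $g\in C^1$, the function $(g\circ A^w_t)(\cdot+w_t)$ has time derivative $-[u_t\,\partial_x(g\circ A_t^w)](\cdot+w_t)$. Therefore
$$\|g\circ A^w_t-g(\cdot-w_t)\|\le\int_0^t\|u_s\|\,\|\partial_x(g\circ A^w_s)\|_\infty\,ds.\tag{4}$$

The same observation and Itô's formula give, for each Fourier coefficient, the equation (compare [5, Lemma 4.1])
$$du=\big(\tfrac12\partial_x^2u-u\,\partial_xu\big)dt-\frac1N\sum_j\partial_xu^j\,dW^j.\tag{5}$$
In particular, the mean $m$ of $u$ is conserved. The function $u_t(x+mt)-m$ again solves (1), and $v^N$ transforms in the same way. **From now on, $u_0$ has mean zero.**

**Lemma 5.** Let $\delta=\infty$. Let $\phi_t$ be the mean-zero primitive of $u_t$, and put $\mathring u^j=u^j-\int_{\mathbb T}u^j$. Fix $i$ and $a$, and write $X_t=X^i_t(a)$ and $J_t=\partial_aX^i_t(a)$. For $t<\tau$,
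$$\log J_t=\Lambda_t+\frac{u_0'(a)}N\int_0^t\frac{ds}{J_s},\qquad J_t=e^{\Lambda_t}\Big(1+\frac{u_0'(a)}N\int_0^te^{-\Lambda_s}ds\Big),\tag{6}$$
where
$$
\begin{aligned}
\Lambda_t={}&\phi_t(X_t)-\phi_0(a)-\frac12\int_0^t\big(u_s(X_s)^2+\|u_s\|^2\big)ds\\
&-\int_0^tu_s(X_s)\,dW^i_s+\frac1N\sum_j\int_0^t\mathring u^j_s(X_s)\,dW^j_s .
\end{aligned}\tag{7}
$$

*Proof.* By (5),
$$d\phi=\tfrac12(\partial_xu-u^2+\|u\|^2)\,dt-\frac1N\sum_j\mathring u^j\,dW^j.$$
Apply Itô's formula to the Fejér means of $\phi_t$, evaluated at $X_t$. Since $\phi_t\in C^2$ and $u^j_t\in C^1$, we can pass to the limit by bounded convergence, after stopping when $L$ becomes large. With the right side evaluated at $X_t$, this gives
$$d[\phi_t(X_t)]=d\phi+u\,(u\,dt+dW^i)+\tfrac12\partial_xu\,dt-\tfrac1N\partial_xu^i\,dt.$$
The last term is the cross variation. Rearranging shows that (7) equals $\int_0^t(\partial_xu-\frac1N\partial_xu^i)(X_s)\,ds$.

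Now $\dot J=\partial_xu(X)J$ and $\partial_xu^i(X)J=u_0'(a)$. Hence $\dot J=\dot\Lambda J+u_0'(a)/N$, which gives (6). ∎

## 3. Path measures and finite time intervals

Let $\mu$ be a probability measure on continuous paths starting at $0$. Call $u\in C([0,T];C^1)$ a *$\mu$-solution* if
$$u_t=\int u_0\circ A^w_t\;\mu(dw),\tag{8}$$
where $A^w$ is defined using the velocity $u$.

Fix a realization of $W^1,\dots,W^N$. Choose independent uniform indices $i_0,i_1,\ldots\in\{1,\dots,N\}$, and let $w$ follow the increments of $W^{i_k}$ during step $k$. From now on, $\mu$ denotes the law of this path, and $\bar\mu$ the law of $w-\bar W$.

Iterating (1) shows that its solution $u$ is a $\mu$-solution. Hence $\bar u$ is a $\bar\mu$-solution. Under $\bar\mu$, the increments over different steps are independent and centred.

Let $\mathbb W_\kappa$ be Wiener measure with variance $\kappa t$. Then $v=v^N$ is a $\mathbb W_\kappa$-solution [2]. Indeed, if $Y$ is the backward trajectory from $(t,x)$, Itô's formula shows that $s\mapsto v_{t-s}(Y_{t-s})$ is a bounded martingale.

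The Cole–Hopf formula reads $v=-\kappa\,\partial_x\log z$, where $\partial_tz=\frac\kappa2\partial_x^2z$ and $z_0(x)=\exp(-\kappa^{-1}\int_0^xu_0)$. It gives a constant $C_1=C_1(\omega)$ such that, for all $\kappa\in[\frac12,1]$ and $t\ge0$,
$$\|v^N_t\|_{C^1}\le C_1e^{-t},\qquad \partial_xv^N_t\ \text{ has modulus }\ C_1(\omega(r)+r).\tag{9}$$

Define
$$d_T(\mu',\mu'')=\inf E\min\Big(1,\sup_{t\le T}|w'_t-w''_t|\Big),$$
where the infimum is over couplings. This distance metrizes weak convergence on $C[0,T]$.

**Lemma 6.** Given $T,\varepsilon>0$ and a modulus $\omega$, there is $\eta>0$ with the following property. Let $T'\le T$. Let $v$ be a $\mu'$-solution on $[0,T']$ with datum $u_0$, such that every $\partial_xv_t$ has modulus $\omega$. If $d_{T'}(\bar\mu,\mu')\le\eta$, then $\tau>T'$ and $\sup_{t\le T'}\|\bar u_t-v_t\|_{C^1}\le\varepsilon$.

*Proof.* Put $M=\omega(1)$, and put $e(t)=\|\bar u_t-v_t\|_\infty$ for $t\le T'$ with $t<\tau$. Let $Y$ and $Y'$ be the backward trajectories from $(t,x)$ for $(\bar u,w)$ and $(v,w')$. Since $|\partial_xv|\le M$, Gronwall's inequality gives
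$$|Y_0-Y'_0|\le e^{MT}\Big(\int_0^te(s)\,ds+2\sup_{s\le t}|w_s-w'_s|\Big).$$
By periodicity, $|u_0(Y_0)-u_0(Y_0')|\le M\min(1,|Y_0-Y_0'|)$. Integrating over couplings gives $e(t)\le Me^{MT}(\int_0^te+2\eta)$. Thus $e(t)\le C(M,T)\eta$.

As long as $\|\partial_xu\|_\infty\le M+1$, Lemma 4(a,b) shows that $\partial_x(\bar u_t-v_t)$ has modulus $C(M,T)\omega$. Apply (2), choosing first $r$ and then $\eta$ small. On this time interval we obtain $\|\bar u_t-v_t\|_{C^1}\le\min(\varepsilon,\frac12)$. So $\|\partial_xu\|_\infty$ never reaches $M+1$, and Lemma 4(a) gives $\tau>T'$. ∎

**Lemma 7.** Given $T,\eta>0$, there are $c,C>0$ such that for all $N\ge2$ and $0<\delta<\infty$,
$$P\big(d_T(\bar\mu,\mathbb W_\kappa)>\eta\big)\le Ce^{-cN/\delta_1}.$$

*Proof.* Put $n=\lceil T/\delta\rceil$.

*Small $\delta$.* Write $\widetilde W^i=W^i-\bar W$, and set
$$s_k^2=\frac1N\sum_i\big(\widetilde W^i_{(k+1)\delta}-\widetilde W^i_{k\delta}\big)^2,\qquad R^i_k=\sup_{t\le\delta}\big|\widetilde W^i_{k\delta+t}-\widetilde W^i_{k\delta}\big|.$$
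We claim that there is $\zeta=\zeta(T,\eta)\in(0,1)$ such that $d_T(\bar\mu,\mathbb W_\kappa)\le\eta$ whenever $\delta\le\zeta$ and
$$\max_{l\le n}\Big|\sum_{k<l}(s_k^2-\kappa\delta)\Big|\le\zeta,\qquad \frac1N\sum_{k<n}\sum_i(R^i_k-\zeta)_+^2\le\zeta.\tag{10}$$

We use Prokhorov's invariance principle [10]. It concerns triangular arrays of independent centred increments that satisfy Lindeberg's condition and whose accumulated variance at time $t$ tends to $\kappa t$. It states that the interpolated sums converge weakly to $\mathbb W_\kappa$.

If the claim fails, take counterexamples with $\zeta\to0$ and with $\kappa$ convergent. Under $\bar\mu$, the increment over step $k$ has variance $s_k^2$, so the first condition in (10) gives the convergence of variances. For fixed $a>0$ and $\zeta\le a/2$, we have $R^2\mathbf 1_{R>a}\le4(R-\zeta)_+^2$. So the second condition gives Lindeberg's condition. It also gives $\max_{k<n}R_k^{i_k}\to0$ in probability, so the interpolation error vanishes. Hence $d_T(\bar\mu,\mathbb W_\kappa)\to0$, a contradiction.

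It remains to estimate the probability that (10) fails. The variables $Ns_k^2/\delta$ are independent with law $\chi^2_{N-1}$. A standard Gaussian $Z$ satisfies $Ee^{\lambda(Z^2-1)}\le e^{2\lambda^2}$ for $|\lambda|\le\frac14$. By Doob's inequality, the first condition fails with probability at most $2\exp(-\lambda\zeta N/\delta+2\lambda^2Nn)$. Since $n\le(T+1)/\delta$, a small fixed $\lambda>0$ makes this at most $2e^{-cN/\delta}$.

For the second condition, let $\xi^i_k=\delta^{-1/2}\sup_{t\le\delta}|W^i_{k\delta+t}-W^i_{k\delta}|$. These are independent copies of a variable $\xi$ with $Ee^{\xi^2/4}<\infty$. By convexity,
$$\sum_i(R^i_k-\zeta)_+^2\le\sum_i(2\sqrt\delta\,\xi^i_k-\zeta)_+^2.$$
By dominated convergence, $\alpha(\delta):=\log E\exp\big(\frac1{16}(2\xi-\zeta/\sqrt\delta)_+^2\big)$ tends to $0$ as $\delta\to0$. The second condition fails with probability at most $\exp(-\zeta N/(16\delta)+Nn\alpha(\delta))$. This proves the lemma for $\delta\le\delta_0(T,\eta)$.

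*The case $\delta>\delta_0$.* Now $n$ is bounded, and it suffices to prove a bound $Ce^{-cN}$ for large $N$. Let $\mu_k$ be the empirical measure of the $N$ paths $W^i_{k\delta+\cdot}-W^i_{k\delta}$. Concatenating couplings gives
$$d_T(\bar\mu,\mathbb W_\kappa)\le\sup_{t\le T}|\bar W_t|+\sum_{k<n}d_T(\mu_k,\mathbb W_1)+d_T(\mathbb W_1,\mathbb W_\kappa).$$
The first term exceeds $r$ with probability at most $2e^{-Nr^2/(2T)}$. The last term tends to $0$ as $N\to\infty$.

By the law of large numbers for empirical measures, $Ed_T(\mu_k,\mathbb W_1)\to0$. This expectation does not depend on $k$ or $\delta$. Changing one path changes $d_T(\mu_k,\mathbb W_1)$ by at most $1/N$. By the bounded differences inequality [7], it therefore exceeds its mean by $r$ with probability at most $e^{-2Nr^2}$. A union bound completes the proof. ∎

Lemmas 6 and 7, together with (9), prove **Theorem 1 for $T<\infty$**.

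## 4. Infinite time

Averaging $N$ translates does not smooth a function. It does contract the $L^2$ norm in very high moments, and we combine this with the modulus bound of Lemma 4(b).

**Lemma 8.** There are absolute constants $c_0,c,C>0$ with the following property. Let $u_0'$ have a modulus $\omega$ with $\omega(r)\ge\sqrt r$ on $[0,1]$, and let $\|u_0\|\le\epsilon\le1$. Put
$$S=\delta\lceil1/\delta\rceil,\qquad\Theta=\int_0^{\sqrt\epsilon}\omega(r)\,\frac{dr}r.$$
If $S\Theta\le c_0$, then with probability at least $1-Ce^{-cN/\delta_1}$ we have $\tau=\infty$ and $\sup_t\|u_t\|_{C^1}\le C\Theta$.

*Proof.* Put $q=N/\delta_1\ge2$ and $\mathcal Ag=\int g(\cdot-w_S)\,\mu(dw)$.

*Step 1: the linear estimate.* We show that there is an absolute $\vartheta<1$ such that every deterministic $g$ of mean zero satisfies
$$E\|\mathcal Ag\|^q\le\vartheta^q\|g\|^q.\tag{11}$$

At a frequency $\xi\in\mathbb Z\setminus\{0\}$, the multiplier of $\mathcal A$ is a product of $\lceil1/\delta\rceil\ge1/\delta_1$ independent copies of $m=\frac1N\sum_je^{-2\pi\mathrm i\xi W^j_\delta}$. Group the terms of $m$ in pairs and use $2|\cos x|\le2-\sin^2x$. This gives
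$$|m|\le1-\frac1N\sum_{l\le N/2}\sin^2(sZ_l),\qquad s=\pi|\xi|\sqrt{2\delta},$$
with independent standard Gaussians $Z_l$. Since $\delta_1\le\min(s^2,1)$, we get $E|m|^q\le\beta^{\lfloor N/2\rfloor}$, where
$$\beta=\sup_{s>0}E\exp\Big(-\frac{\sin^2(sZ)}{\min(s^2,1)}\Big).$$
The expectation is continuous in $s$ and less than $1$, and its limits at $0$ and $\infty$ are less than $1$. So $\beta<1$.

Since $\lfloor N/2\rfloor\ge N/3$, the multiplier of $\mathcal A$ has $q$-th absolute moment at most $\beta^{q/3}$. Jensen's inequality with the weights $|\hat g(\xi)|^2/\|g\|^2$ now gives (11), with $\vartheta=\beta^{1/3}$.

*Step 2: decay in $L^2$.* Fix absolute constants $\eta\in(0,\frac14]$ and $\lambda\in(0,1)$ with $\vartheta+3\eta\le\lambda^2$. Write $L_j=\|\partial_xu_{jS}\|_\infty$.

Suppose that $SL_0\le\eta$. By Lemma 4(a), $\tau>S$ and $\Gamma(S)\le2SL_0\le\frac12$. By (8) and a change of variables, $\|u_t\|\le e^{1/4}\|u_0\|$ on $[0,S]$. Then (4) gives
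$$\|u_S-\mathcal Au_0\|\le e^{3/4}SL_0\|u_0\|\le3\eta\|u_0\|.$$
Together with (11), this gives $E\|u_S\|^q\le\lambda^{2q}\|u_0\|^q$.

Let $E_j$ be the event that $\tau>lS$ and $SL_l\le\eta$ for all $l<j$. On $E_j$ we have $\tau>jS$. The times $lS$ are reset times, so successive conditioning gives
$$E\big[\mathbf 1_{E_j}\|u_{jS}\|^q\big]\le\lambda^{2jq}\epsilon^q.$$
By Markov's inequality, outside an event of probability at most $\sum_{j\ge1}\lambda^{jq}\le Ce^{-cq}$,
$$\|u_{jS}\|\le\lambda^j\epsilon\quad\text{for every $j$ such that $E_j$ occurs.}\tag{12}$$

*Step 3: closing the induction.* Assume (12), and put $r_j=(\lambda^j\epsilon)^{1/2}$. By subadditivity, $\omega(r_j)\le C\omega(r)$ for $r\in[r_{j+1},r_j]$. Hence $\sum_{j\ge0}\omega(r_j)\le C\Theta$. Choose $c_0$ so that $13S\sum_j\omega(r_j)\le\eta$.

Suppose that $\tau>lS$ and $L_l\le13\omega(r_l)$ for all $l<j$. Then $E_j$ occurs and $\Gamma(jS)\le2\eta\le\frac12$. Lemma 4(b), (2) and (12) give
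$$L_j\le2e^{3/2}\omega(r_j)+4r_j^{1/2}\le13\omega(r_j).$$
By induction this holds for every $j$. Lemma 4(a) bounds the gradient between the times $jS$, and the lemma follows. ∎

**Proof of Theorem 1 for $T=\infty$.** Replace $\omega(r)$ by $\omega(r)+\sqrt r$. Let $T_1$ be large, to be fixed below. Apply the finite-time result on $[0,T_1+\Delta]$ with accuracy $\min(\varepsilon,e^{-T_1-\Delta})$. On the resulting event, (9) gives $\|u_t\|_{C^1}\le(C_1+1)e^{-t}$ on this interval.

Apply Lemma 4(a) from the last reset time before $t$. It gives $L(t)\le C_2e^{-t}$, where $C_2=C_2(\omega,\Delta)$ does not depend on $T_1$. Thus $\Gamma\le C_2$.

Choose a reset time $t_1\in[T_1,T_1+\Delta]$. Then $\partial_xu_{t_1}$ has modulus $2e^{3C_2}\omega$, and $\|u_{t_1}\|\le(C_1+1)e^{-T_1}$. Also $S\le1+\Delta$. By the Dini condition, the corresponding $\Theta$ tends to $0$ as $T_1\to\infty$.

Fix $T_1=T_1(\omega,\Delta,\varepsilon)$ so large that $S\Theta\le c_0$ and $C\Theta+C_1e^{-T_1}\le\varepsilon$. Apply Lemma 8 from time $t_1$, conditionally on the past. Together with (9), it gives $\tau=\infty$ and $\|\bar u_t-v^N_t\|_{C^1}\le\varepsilon$ for $t\ge t_1$. The total failure probability is at most $Ce^{-cN/\delta_1}\le Ce^{-cN/\delta}$. ∎

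## 5. Large resetting times

We use two inequalities in a separable Hilbert space.

* (Kallenberg–Sztencel [6].) Let $M$ be a continuous local martingale with $M_0=0$ and scalar quadratic variation $\langle M\rangle$. Then
$$P\big(\sup_t|M_t|\ge1,\ \langle M\rangle_\infty\le y\big)\le4e^{-1/(4y)}.\tag{13}$$
This follows from their reduction to an $\mathbb R^2$-valued martingale with the same norm and quadratic variation.
* (Pinelis [9].) Let $Z_1,\dots,Z_N$ be independent and centred, with $|Z_i|\le y$. Then
$$P\Big(\Big|\frac1N\sum_iZ_i\Big|\ge r\Big)\le2e^{-Nr^2/(2y^2)}.\tag{14}$$

**Proposition 9.** For each $K\ge1$ there are $c,C>0$ with the following property. Let $\|u_0''\|\le K$ and $1\le\delta<\infty$. With probability at least $1-C\delta e^{-cN/\delta}$, we have $\tau>\delta$ and
$$\|\partial_x^2u_\delta\|\le C,\qquad\|\partial_xu_\delta\|_\infty\le C\delta^{-1/4},\qquad\|u_\delta\|\le C\big(\delta^{-1/8}+\delta^{1/8}\|u_0'\|_\infty\big)\|u_0\|.$$

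*Proof.* We may work without resetting. By enlarging $C$, we may also assume that $N/\delta$ exceeds any given constant depending on $K$.

Put
$$\psi^i_t=\log\partial_aX^i_t=\int_0^t\partial_xu_s\circ X^i_s\,ds.$$
By Lemma 4(c), $\psi^i$ is continuous in $H^1$ on $[0,\tau)$. Let $B$ be a constant to be chosen, and define
$$\sigma=\delta\wedge\inf\{t<\tau:\max_i\|\psi^i_t\|_{H^1}\ge B\}.$$
Below, $C_K$ depends only on $K$, while $C_B$ and $c_B$ may depend on both $K$ and $B$.

We have $\partial_xu^i\circ X^i=u_0'e^{-\psi^i}$. Therefore, up to time $\sigma$,
$$\|u^i_t\|_{H^2}\le C_B,\qquad\|u^i_t\|\le C_B\|u_0\|,\qquad\|\partial_xu^i_t\|_\infty\le C_B\|u_0'\|_\infty.\tag{15}$$
In particular $\sigma<\tau$, by Lemma 4(a).

*Step 1: a weighted energy estimate.* Put
$$\mathcal E=\|\partial_xu\|^2+2K^2\|u\|^2,\qquad\mathcal D=\|\partial_x^2u\|^2,\qquad\gamma=\frac1{4+8K^2}.$$
Then $\gamma\mathcal E\le\mathcal D/4$. Apply Itô's formula to (5) mode by mode and sum, which is justified by (15). Since $\|u\|_\infty\le K$,
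$$2\langle u\,\partial_xu,\partial_x^2u\rangle\le\tfrac12\mathcal D+2K^2\|\partial_xu\|^2.$$
So, up to time $\sigma$,
$$d\mathcal E\le\Big(-\frac{\mathcal D}2+\frac{C_B}N\Big)dt+dM,\qquad d\langle M\rangle\le\frac{C_B}N\,\mathcal D\,dt,$$
where $dM=-\frac2N\sum_j\big(\langle\partial_xu,\partial_x^2u^j\rangle+2K^2\langle u,\partial_xu^j\rangle\big)dW^j$.

For a small $\epsilon=\epsilon(K,B)>0$, set
$$b=\min(\delta,\epsilon N/\delta),\qquad\chi(t)=\min(e^{\gamma t},b)+\delta e^{\gamma(t-\delta)}\quad(0\le t\le\delta).$$
We may assume that $\epsilon N/\delta\ge1$. Then
$$\chi'\le\gamma\chi,\qquad\chi\le2\delta,\qquad\chi(0)\le1+\gamma^{-1},\qquad\int_0^\delta\chi\le(1+\gamma^{-1})\epsilon N.$$
Choose $\epsilon$ so that $\frac{C_B}N\int_0^\delta\chi\le1$. With $M'=\int\chi\,dM$, we obtain
$$\chi(t)\mathcal E_t+\frac14\int_0^t\chi\mathcal D\le C_K+M'_t,\qquad\langle M'\rangle_t\le\frac{2C_B\delta}N\int_0^t\chi\mathcal D.$$

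The exponential martingale inequality gives $P(\exists t:M'_t\ge1+\frac a2\langle M'\rangle_t)\le e^{-a}$. Take $a=N/(8C_B\delta)$. Outside an event of probability $e^{-c_BN/\delta}$,
$$\chi(t)\mathcal E_t+\int_0^t\chi\mathcal D\le C_K\qquad(t\le\sigma).\tag{16}$$
The constant in (16) does not depend on $B$. We now work on the event (16).

*Step 2: times $t\le b\wedge\sigma$.* We have $\int_0^b\chi^{-1}\le1+\gamma^{-1}$. By Cauchy–Schwarz, $\int_0^t\sqrt{\mathcal D}\le Q$ for some $Q=Q(K)$. Hence $\|\psi^i_t\|_\infty\le Q$ and, by a change of variables, $\|\partial_a\psi^i_t\|\le Qe^{Q/2}$. Thus $\|\psi^i_t\|_{H^1}\le B_0$ for some $B_0=B_0(K)$. **Fix $B=B_0+3$.**

*Step 3: times $b<t\le\sigma$.* Such times exist only if $b=\epsilon N/\delta$. On $[b,\delta]$ we have $\chi\ge\gamma b$, so (16) gives
$$\sup_{[b,\sigma]}\mathcal E+\int_b^\sigma\mathcal D\le C_B\,\delta/N.\tag{17}$$

Express $\psi^i_t-\psi^i_b$ using (7) and the first identity in (6). This is an identity in $H^1$, because point evaluation commutes with $H^1$-valued integrals. Up to time $\sigma$,
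$$
\begin{gathered}
\|\phi\circ X^i\|_{H^1}^2\le C_B\mathcal E,\qquad\|u^2\circ X^i\|_{H^1}+\|u\|^2+\|u\circ X^i\|_{H^1}^2\le C_B\mathcal D,\\
\|u_0'e^{-\psi^i}\|_{H^1}+\|\mathring u^j\circ X^i\|_{H^1}\le C_B.
\end{gathered}
$$
By (17), the terms other than the stochastic integrals have total norm at most $C_B\sqrt{\delta/N}\le1$. The stochastic integrals form an $H^1$-valued martingale, whose quadratic variation on $[b,\sigma]$ is at most $C_B\delta/N$.

Apply (13) and a union bound over $i$. Outside a further event of probability $4Ne^{-c_BN/\delta}$, we have $\|\psi^i_t\|_{H^1}\le B_0+2<B$ for all $i$ and all $t\le\sigma$. Hence $\sigma=\delta$.

The first estimate of the proposition now follows from (15). Since $\chi(\delta)\ge\delta$, (16) gives $\|\partial_xu_\delta\|\le C\delta^{-1/2}$. The second estimate follows from $\|\partial_xu\|_\infty^2\le2\|\partial_xu\|\,\|\partial_x^2u\|$.

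*Step 4: contraction in $L^2$.* Put $s=\delta^{1/8}$, $t_0=\delta-s$ and $g^i=u^i_{t_0}(\cdot-W^i_\delta+W^i_{t_0})$. On $\{\sigma=\delta\}$, (4) and (15) give
$$\|u^i_\delta-g^i\|\le Cs\|u_0'\|_\infty\|u_0\|.$$

Condition on the past at time $t_0$, on the event $\{\sigma\ge t_0\}$. The $g^i$ are then independent, and $\|g^i\|\le C\|u_0\|$. Their average has conditional mean $e^{s\partial_x^2/2}u_{t_0}$, whose norm is at most $Ce^{-s}\|u_0\|$. By (14),
$$\Big\|\frac1N\sum_ig^i\Big\|\le Cs^{-1}\|u_0\|$$
outside an event of probability $2e^{-cN/s^2}\le2e^{-cN/\delta}$. This proves the third estimate.

The total failure probability is at most $CNe^{-cN/\delta}\le C'\delta e^{-cN/(2\delta)}$. ∎

**Proof of Theorem 2.** The function $u_0'$ has modulus $\|u_0''\|\sqrt r$. So Theorem 1 covers $\delta\le\Delta$ for any fixed $\Delta\ge1$.

Let $\delta>\Delta$. Apply Proposition 9 conditionally on each of the first $41$ steps. The constant $K$ changes from one step to the next, but only finitely many times. With probability at least $1-C\delta e^{-cN/\delta}$, we get $\tau>41\delta$, $\|\partial_x^2u_{41\delta}\|\le C$, and
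$$\|u_{(k+1)\delta}\|\le C\delta^{-1/8}\|u_{k\delta}\|\qquad(1\le k\le40).$$
Thus $\|u_{41\delta}\|\le C\delta^{-5}$, with $C$ independent of $\Delta$.

Now apply Lemma 8 from time $41\delta$, with $\omega(r)=C\sqrt r$, $\epsilon=C\delta^{-5}$ and $S=\delta$. We have $S\Theta\le C\delta^{-1/4}$, so its hypotheses hold if $\Delta$ is large enough. The additional failure probability is at most $Ce^{-cN}$. ∎

## 6. Formation of shocks

In this section $U=\|u_0\|_\infty$.

### Proof of Theorem 3(a)

Choose $a$ with $u_0'(a)<0$, and apply Lemma 5 with $i=1$. Since $J_t>0$, (6) gives
$$\int_0^te^{-\Lambda_s}ds<\frac N{|u_0'(a)|}\qquad(t<\tau).$$
Since $|\phi|\le U$, (7) gives $-\Lambda_t\ge-2U+Z_t+Y_t$, where
$$Z_t=\int_0^tu_s(X_s)\,dW^1_s+\frac12\int_0^tu_s(X_s)^2ds,\qquad Y_t=-\frac1N\sum_j\int_0^t\mathring u^j_s(X_s)\,dW^j_s.$$
Set the integrands to zero after $\tau$. Then $e^{-Z}$ is a positive martingale, so $P(\inf Z<-r)\le e^{-r}$. Also $d\langle Y\rangle\le4U^2dt/N$.

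On the event $\{\tau>RN,\ \inf Z\ge-r\}$, we have $\int_0^{RN}e^{Y_t}dt\le C_rN$, where $C_r=e^{2U+r}/|u_0'(a)|$. Consequently,
$$\min_{t\le RN}Y_t\le\log(C_r/R),\qquad\int_0^{RN}e^{Y}\,d\langle Y\rangle\le4U^2C_r.$$

Write $Y_t=\beta_{\langle Y\rangle_t}$, where $\beta$ is a standard Brownian motion on a possibly enlarged space. For $R>C_r$, let $T_R$ be the first time $\beta$ hits $\log(C_r/R)$. We have shown that
$$P(\tau>RN)\le e^{-r}+P\Big(\int_0^{T_R}e^{\beta_s}ds\le4U^2C_r\Big).$$
The right side does not depend on $N$. Almost surely $T_R\to\infty$ as $R\to\infty$, and $\int_0^\infty e^{\beta_s}ds=\infty$ by recurrence. Let $R\to\infty$ and then $r\to\infty$. ∎

### Proof of Theorem 3(b)

We first force the solution to follow the inviscid equation until it has a steep drop. We then force this drop to collapse.

Put $K=1+\max u_0'$. Fix $\beta=\beta(N,K,U)\in(0,1)$ so small that, for every $h\in(0,1]$, the numbers $\ell_0=\beta h^2$ and $s_0=2^{12}N\ell_0/h$ satisfy
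$$3s_0\le1,\qquad e^{6Ks_0}\le2,\qquad6KUs_0\le\frac h{8N}.\tag{18}$$

*Step 1: producing a steep drop.* Let $a_*$ minimize $u_0'$, and put $T_*=-1/u_0'(a_*)$. The inviscid solution is given by $v_t(a+tu_0(a))=u_0(a)$ for $t<T_*$. It satisfies $\partial_xv\le K-1$, and it is a $\mu^0$-solution, where $\mu^0$ is the point mass at the zero path.

Since $u_0''(a_*)=0$,
$$3h:=u_0(a_*)-u_0(a_*+r)=r/T_*+o(r^2)\qquad(r\downarrow0).$$
At time $t$, the characteristics from $a_*$ and $a_*+r$ are at distance $r-3ht$. At $t=T_*$ this is $o(h^2)$. We can therefore fix $h\in(0,1]$ and $t_1<T_*$ such that $v_{t_1}$ drops by $3h$ across an interval of length at most $\ell_0=\beta h^2$.

Let $t'$ be the last reset time not exceeding $t_1$. For $\sigma>0$, consider the event that, for every $i$ and every step before $t'$,
$$|W^i_{(k+1)\delta}-W^i_{k\delta}|\le\sigma\sqrt\delta,\qquad\sup_{t\le\delta}|W^i_{k\delta+t}-W^i_{k\delta}|\le\sqrt\delta.$$
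By scaling, this event has probability at least $p_\sigma^{NT_*/\delta}$, where $p_\sigma>0$ depends only on $\sigma$. On it, Doob's inequality under $\bar\mu$ gives $d_{t'}(\bar\mu,\mu^0)\le2\sigma\sqrt{T_*}+2\sqrt\delta$.

Fix $\sigma$ small and apply Lemma 6. For all small $\delta$, the following holds with probability at least $e^{-C/\delta}$: we have $\tau>t'$, and $f=u_{t'}$ satisfies $f'\le K$ and drops by at least $2h$ across an interval of length at most $\ell_0$.

Condition on the past and restart the clock at $t'$. It suffices to prove that, for every such datum $f$ with $\|f\|_\infty\le U$, a shock occurs by time $3s_0$ with probability at least $e^{-C/\delta}$.

*Step 2: self-attraction.* Define positive measures on $\mathbb R$ by
$$\rho_0=(K-f')\,dx,\qquad\rho_t=\int(X^w_t)_\#\rho_0\;\mu(dw),$$
where $\#$ denotes push-forward. During step $k$ we have $\rho_t=\frac1N\sum_i(X^i_t)_\#\rho_{k\delta}$.

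For $x<y$ we have $A^w_t(y)-A^w_t(x)\le y-x+2Ut$. Hence (8) and (18) give, for $t\le3s_0$ with $t<\tau$,
$$u_t(y)-u_t(x)\le K(y-x)+\frac h{8N}-\rho_t[x,y].$$

Consider a step $k$ inside $[0,3s_0]$. Suppose that $\rho_{k\delta}\ge h\pi$, where $\pi$ is a compactly supported nonatomic probability measure determined by the past. For $a<b$, the distance $d(t)=X^i_t(b)-X^i_t(a)$ then satisfies
$$\dot d\le Kd-\frac hN\Big(\pi[a,b]-\frac18\Big).$$
Put $\theta=\frac hN\int_0^\delta e^{-Kt}dt\ge\frac{h\delta}{2N}$, and let $X^i$ denote the flow at the end of the step. If no shock has occurred by then,
$$0<e^{-K\delta}\big(X^i(b)-X^i(a)\big)\le b-a+\frac\theta8-\theta\,\pi[a,b].\tag{19}$$
In particular, **if $\pi$ is supported in an interval of length $\theta/2$, a shock occurs by the end of this step.**

*Step 3: a variance inequality.* Define
$$V(\pi)=\iint_{a<b}(b-a)^2\,\pi(da)\pi(db),\qquad G(\pi)=\iint_{a<b}(b-a)\,\pi(da)\pi(db).$$
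Thus $V(\pi)$ is the variance of $\pi$. With respect to $\pi\otimes\pi$,
$$\iint_{a<b}1=\frac12,\qquad\iint_{a<b}\pi[a,b]=\frac16,\qquad\iint_{a<b}(b-a)\,\pi[a,b]=\frac12G(\pi).$$
To check the last identity, write $b-a=\int\mathbf 1_{a\le x<b}\,dx$ and put $F=\pi(-\infty,x]$. Then use $\int_0^F\!\int_F^1(q-p)\,dq\,dp=\frac12F(1-F)$.

Put $y=b-a+\theta/8$. The square of the right side of (19) is at most $y(y-\theta\pi[a,b])$. Integrating gives
$$e^{-2K\delta}V(X^i_\#\pi)\le V(\pi)-\frac\theta4G(\pi)+\frac{\theta^2}{128}-\frac{\theta^2}{48}\le V(\pi)-\frac\theta4G(\pi).$$

Let $c^i_t=\int(X^i_t(a)-a)\,\pi(da)$. For $0<\ell\le1$, call the step *$\ell$-good* if $|c^i_{(k+1)\delta}|\le\ell\sqrt\delta$ for all $i$. After an $\ell$-good step without a shock, the updated measure $\pi'=\frac1N\sum_iX^i_\#\pi$ satisfies
$$V(\pi')\le e^{2K\delta}\Big(V(\pi)-\frac\theta4G(\pi)\Big)+\ell^2\delta.\tag{20}$$
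Any bound $\rho_{k\delta}\ge h'\pi$ passes to $\rho_{(k+1)\delta}\ge h'\pi'$.

Each $c^i$ is the increment of $W^i$ plus an adapted drift bounded by $U$. Set this drift to zero after $\tau$, so that goodness is always defined. By Girsanov's theorem, conditionally on the past, the $c^i$ are independent Brownian motions under a measure $Q$ with $E(dQ/dP)^2\le e^{NU^2\delta}$. Cauchy–Schwarz then gives, for small $\delta$,
$$P(\text{the step is $\ell$-good}\mid\text{past})\ge(\ell/3)^{2N}e^{-NU^2\delta}\ge(\ell/4)^{2N}.\tag{21}$$

*Step 4: iteration over scales.* Put
$$\ell_j=8^{-j}\ell_0,\qquad s_j=2^{-j}s_0,\qquad n_j=\lceil s_j/\delta\rceil,\qquad h_j=2h\prod_{l<j}(1-2^{-l-2})\ge h.$$
Let $J=O(\log(1/\delta))$ be the first index with $\ell_J\le\theta/2$. For small $\delta$, we have $\delta+\sum_{j<J}n_j\delta\le3s_0$. So all steps used below lie in $[0,3s_0]$.

Stage $j$ starts at a reset time at which $\rho\ge h_j\pi_0$, where $\pi_0$ is a nonatomic probability measure supported in an interval of length $\ell_j$. Stage $0$ starts at time $0$, with $\pi_0$ the normalized restriction of $\rho_0$ to the interval from Step 1.

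During stage $j$, let $\pi_1,\pi_2,\dots$ be the successive updates. End the stage at the first $k\ge0$ for which
$$G(\pi_k)\le\frac{32N\ell_j^2}{hs_j}.\tag{22}$$
If the steps are $\ell_j$-good and no shock occurs, the stage ends within $n_j$ steps. Indeed, after $n_j$ such steps, multiplying (20) by $e^{-2K(k+1)\delta}$ and summing would give
$$\frac\theta8\sum_{k<n_j}G(\pi_k)\le V(\pi_0)+n_j\delta\,\ell_j^2\le2\ell_j^2.$$
Since $\theta n_j\ge hs_j/(2N)$, this forces (22) for some $k<n_j$.

When (22) holds, choose measurably a point $x$ with $\int|x-a|\,\pi_k(da)\le2G(\pi_k)$; the smallest median will do. By Markov's inequality, the mass of $\pi_k$ outside the interval of length $\ell_{j+1}$ centred at $x$ is at most
$$\frac{4G(\pi_k)}{\ell_{j+1}}\le\frac{2^{10}N\ell_j}{hs_j}=4^{-j-1}\le2^{-j-2}.$$
Restricting $\pi_k$ to this interval and normalizing starts stage $j+1$.

By (21), conditionally on the past, stage $j$ produces a shock or is completed within $n_j$ steps with probability at least $(\ell_j/4)^{2Nn_j}$. If stage $J$ is reached, Step 2 forces a shock in the next step. A shock therefore occurs by time $3s_0$ with probability at least
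$$\exp\Big(-2N\sum_{j<J}\Big(\frac{2^{-j}s_0}\delta+1\Big)\log\frac{4\cdot8^j}{\ell_0}\Big)\ge\exp\Big(-\frac C\delta-C\log^2\frac1\delta\Big)\ge e^{-C'/\delta}.$$
Together with Step 1, this proves Theorem 3(b). ∎
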